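# Lifetime law and crossover of the crisis exponent in reservoir computing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies indicate that a reservoir computer trained on a unimodal map reproduces its boundary crisis, including the exponent 1/2 of the transient lifetime. We determine when this is true. For a contracting reservoir of any dimension with smooth one-step error of size $\delta$, we prove that the lifetime is asymptotically exponential, and we give formulas for its rate and for the shifted crisis point. The square-root law holds, with the correct prefactor, at distances from the crisis much larger than $\delta$. At smaller distances it can fail because of the reservoir's memory. For an explicit class of networks it fails for almost every readout error. For the logistic map, a single recurrent node can produce any exponent above 1/2, however small $\delta$ is. The results also cover the Gauss map and attractor merging in the logistic map.

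**Introduction:** Reservoir computing (RC) forecasts chaotic signals with a fixed recurrent network and a trained linear readout [1]. When the bifurcation parameter is supplied as an input, it can anticipate a crisis from pre-crisis data [2] and imitate the transients that follow [3]. Sisodia and Jalan [4] examined how this happens for the logistic and Gauss maps. They found numerically that the learned attractor collides with an unstable fixed point and that lifetimes scale with exponent 1/2. They explained the exponent by treating the projected RC map as one-dimensional. Their later work adds evidence from finite-time Lyapunov exponents [5], and a recent review retains the one-dimensional explanation [6].

The existing theorems on RC do not decide the question. They concern structurally stable targets [7], one-step errors under parameter extrapolation [8], or multistep bounds that grow exponentially [9]. Such bounds last for $O(\ln 1/\delta)$ steps, whereas transients near the crisis last $\delta^{-1/2}$ steps or more. Reservoir memory is also known to affect the fine structure of learned attractors [10].

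For two-dimensional maps, Grebogi, Ott and Yorke argued that the layers of an attractor raise the crisis exponent above 1/2 [11]. Related scaling arguments treat noise, lifetime oscillations and time-dependent parameters [12–14]. Rigorous escape rates are known for one-dimensional maps with prescribed small holes, including random holes [15]. The time over which perturbed unimodal maps keep their statistics has also been determined [16].

This Letter proves a lifetime law for the full closed-loop RC map. The picture of a layered fold comes from Ref. [11]. The new results are a rate formula with a proved error bound, valid through the whole crossover, and its consequences for the exponent. The memory may decay at any rate below one. The Supplemental Material contains the proofs, and no simulations are used.

**Crisis point of the RC map:** A trained reservoir with state $r_n\in\mathbb R^m$ and output $x_n=W_{out}r_n$ evolves by

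$$r_{n+1}=(1-\alpha)r_n+\alpha\tanh\big(Ar_n+W_{in}x_n+\Omega(\mu)\big),\tag{1}$$

where $\Omega$ is affine in the bifurcation parameter $\mu$. Let $f_\mu$ be the target map. Applying $W_{out}$ to Eq. (1) gives a system of the form

$$x_{n+1}=f_\mu(x_n)+\delta\,g_\mu(x_n,y_n),\qquad y_{n+1}=\Phi_\mu(x_n,y_n).\tag{2}$$

Here $y=r$ is the memory and $\delta g$ is the one-step error.

*Assumptions on the target.* The family is analytic in $(x,\mu)$. After an affine change of $x$, the map $f=f_{\mu_c}$ is even, has negative Schwarzian derivative, and has $0$ as its only critical point in $[-1,1]$. It satisfies

$$f(0)=1,\quad f(\pm1)=-1,\quad a=-\tfrac12f''(0)>0,\quad \Lambda=f'(-1)>1.$$

The critical orbit is $c_0=0$, $c_1=1$, and $c_j=-1$ for $j\ge2$. The crisis is crossed with positive speed:

$$q=\partial_\mu f(c_0)-\sum_{j\ge1}\Lambda^{-j}\partial_\mu f(c_j)>0.$$

By implicit differentiation, $q$ is the speed of the critical value relative to the preimage, near $1$, of the boundary fixed point. We fix a small $b>0$ and define the lifetime $\tau$ as the first time with $|x_n|>1+b$.

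*Assumptions on the reservoir.* The memory ranges over a closed convex subset $Y$ of a Banach space, with diameter at most $K$. On $[-1-b,1+b]\times Y$:

- $g$ and the first two $(x,y)$-derivatives of $g$ and $\Phi$ are bounded by $K$;
- $g$ and $\Phi$ are $K$-Lipschitz in $\mu$;
- $\|\partial_y\Phi\|\le\lambda$, with $0<\lambda<1$.

For Eq. (1) one can take $\lambda=1-\alpha+\alpha\|A\|$. For symmetric $A$ and the logistic-map hyperparameters of Ref. [4], this is $0.914$. Smallness of $\delta$ is a hypothesis about the outcome of training, which we do not derive from ridge regression.

The initial value $x_0$ is uniform on a fixed compact interval $J\subset(-1,1)$. The initial memory $y_0$ is any function of $x_0$ whose first two derivatives are bounded by $K$. Unless stated otherwise, constants depend only on $f_\mu,b,J,K,\lambda$.

To state the result, we describe the possible pasts of the critical point. Let $\rho$ be the invariant density of $f$. Set $\omega_0=0$. Given $\omega_{i-1}$, choose $\omega_i$ from its two preimages $\pm x$, with probabilities proportional to $\rho(\pm x)$. Let $\nu$ be the law of $\omega=(\omega_1,\omega_2,\dots)$. For the logistic map the signs are fair coin tosses.

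Write $g,\Phi$ for the functions at $\mu_c$. Each past leaves the memory in a unique state

$$y(\omega)=\Phi(\omega_1,\Phi(\omega_2,\dots)).$$

Continue along the critical orbit by $\hat y_0=y(\omega)$ and $\hat y_{j+1}=\Phi(c_j,\hat y_j)$, and put

$$H(\omega)=g(c_0,\hat y_0)-\sum_{j\ge1}\Lambda^{-j}g(c_j,\hat y_j).\tag{3}$$

With $\epsilon=\mu-\mu_c$, $M=\max H$ and $z_+=\max(z,0)$, define

$$\boxed{\ \kappa=\frac{2\rho(0)}{\sqrt a}\int\big(q\epsilon+\delta H(\omega)\big)_+^{1/2}\,d\nu(\omega),\qquad \mu^*=\mu_c-\frac{\delta M}{q}.\ }\tag{4}$$

**Theorem 1.** *There are $\theta>0$ and $C$ such that the following hold whenever $\xi=\delta+|\epsilon|$ is small enough.*

*(a) For all integers $t\ge0$,*

$$\big|\mathbb P(\tau>t)-e^{-\kappa t}\big|\le C\xi^{\theta}\Big(1+\sqrt\xi\,\min\{t,1/\kappa\}\Big).\tag{5}$$

*(b) If $\mu\le\mu^*-\xi^{1+\theta}$, an orbit that has not exited and lies in $J$ at some time $n\ge C\ln(1/\xi)$ never exits.*

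The mechanism is as follows. The RC map has one fold for each past $\omega$. To leading order, this fold overshoots the basin boundary by $q\epsilon+\delta H(\omega)$. The first term of Eq. (3) moves the fold, and the sum moves the boundary. Each overshooting fold opens a hole whose width is proportional to the square root of the overshoot, and $\kappa$ is the total measure of these holes. The highest fold touches the boundary at $\mu^*$.

The main difficulty is that the lower folds stay inside and can create stable periodic orbits. The proof shows that they affect only a vanishing fraction of orbits on the time scale of escape.

**Scaling exponents far from and close to the RC crisis:** Since $H$ is bounded, Eq. (4) gives

$$\frac1\kappa=\frac1{2\rho(0)}\sqrt{\frac{a}{q\epsilon}}\;\big(1+O(\delta/\epsilon)\big)\qquad(\epsilon\ge C\delta).\tag{6}$$

In this range the error in Eq. (5) is $O(\epsilon^\theta)$, uniformly in $t$. Thus $\kappa\tau$ converges in law to a unit exponential variable. This also determines the limiting law of the sample mean over any fixed number of independent runs.

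The centered logistic map is $f_\mu(x)=\frac\mu2(1-x^2)-1$. It has $a=2$, $\Lambda=4$, $q=1/2$ and $\rho(x)=1/(\pi\sqrt{1-x^2})$. Equation (6) becomes

$$1/\kappa\simeq\pi/\sqrt{\mu-4}.$$

This proves, under our assumptions, the scaling reported in Ref. [4], and supplies its prefactor and range.

Closer to the crisis, put $s=q(\mu-\mu^*)/\delta$. Then

$$\kappa=2\rho(0)\sqrt{\delta/a}\;Z(s),\qquad Z(s)=\int(s-M+H)_+^{1/2}\,d\nu.\tag{7}$$

The square-root law would require $Z(s)\asymp s^{1/2}$, where $\asymp$ means equality up to constant factors. Let

$$E_1=\sup_x\Big(1+\frac{\rho(-x)}{\rho(x)}\Big),\qquad \gamma_{\max}=\frac12+\frac{\ln E_1}{\ln(1/\lambda)}.$$

**Theorem 2.** *Let $0<s\le1$.*

*(a) Always $Z(s)\ge c\,s^{\gamma_{\max}}$. Consequently, in the window*

$$\delta^{\theta/(2\gamma_{\max})}\le s\le1,\tag{8}$$

*we have $\sup_t|\mathbb P(\tau>t)-e^{-\kappa t}|\le C\delta^{\theta/2}$.*

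*(b) Let $\Phi(x,y)=\tanh(Ay+W_{in}x+\Omega)$ on $Y=[-1,1]^m$. Suppose that $A$ is invertible, $\|A\|_2\le\lambda<\min(1,\Lambda/2)$, and $\|A^{-1}W_{in}\|_\infty>1$. Change the readout by $\delta v$, so that $g=g_0+v\cdot\Phi$. There is $d>0$ such that, for every $g_0$ and Lebesgue-almost every $v\in\mathbb R^m$,*

$$Z(s)\le C_v\,s^{(1+d)/2}.$$

*Here $d$ and $C_v$ may depend on the network.*

*(c) Let the memory be the single node $\Phi(x,y)=\tanh(\lambda y+x+1)$, with $\lambda<\min(1,\Lambda/2)$. Let $g=g_0(x)-\Phi(x,y)$. Then*

$$Z(s)\asymp s^\gamma,\qquad \gamma=\frac12+\frac{\ln\Lambda}{2\ln(1/\lambda)}.\tag{9}$$

Cases (b) and (c) occur in Eq. (1) with arbitrarily small $\delta$. Take $\alpha=1$ and add nodes without recurrent links. These approximate $f_\mu$ in $C^2$ to any accuracy [17], while the recurrent nodes are read out with weights of order $\delta$.

The window (8) spans an unbounded number of decades as $\delta\to0$. For the logistic map, Eq. (9) gives $\gamma=\frac12+\ln2/\ln(1/\lambda)$, which equals $\gamma_{\max}$. Every exponent above 1/2 therefore occurs, and $\lambda=1/2$ gives $\gamma=3/2$. Reducing $\delta$ moves this regime closer to the crisis but leaves its exponent unchanged.

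Equation (9) also differs from the homoclinic exponent of Ref. [11], which is $\frac12[1-\ln\Lambda/\ln(1/\lambda)]^{-1}$ for multipliers with $\Lambda\lambda<1$. The two agree to first order in $\ln\Lambda/\ln(1/\lambda)$. There is no conflict, since that formula concerns $\mu\to\mu^*$ at fixed $\delta$, which lies below the window (8).

**Gauss map and attractor merging:** The Gauss map $x\mapsto e^{-10x^2}+\mu$ is even and has negative Schwarzian derivative. At its boundary crisis it maps $[-P,P]$ onto itself, where $P=1+\mu_c$ solves $e^{-10P^2}=1-2P$ and lies in $(0.31,0.33)$. Hence $\Lambda=20P(1-2P)>2$. After rescaling by $P$,

$$a=10P,\qquad q=\frac{\Lambda-2}{P(\Lambda-1)}>0.$$

Both theorems apply for every $\lambda<1$.

The last band merging of the logistic map $X\mapsto\mu X(1-X)$ is a boundary crisis of its second iterate on $[1/\mu,1-1/\mu]$. The critical value overshoots this interval by

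$$\frac1\mu-\frac{\mu^2(4-\mu)}{16}=\frac{(\mu-2)(\mu^3-2\mu^2-4\mu-8)}{16\mu}.$$

This has a zero with positive derivative at $\mu_c\approx3.68$, so $q>0$. The multiplier is $\Lambda=(\mu_c-2)^2$. Two steps of Eq. (2) again have the form (2), with contraction $\lambda^2+O(\delta)$. Theorem 1 therefore gives the merging point of the RC map and the law of the time, counted in double steps, until an orbit leaves its band.

**Conclusion:** An accurate contracting reservoir inherits the crisis of its target, and Eq. (4) gives its position and escape rate. Agreement with the exponent 1/2 is guaranteed for $\delta\ll\mu-\mu_c\ll1$. Closer to the crisis, the exponent can be set by the network's memory.

The results are asymptotic, and we have not evaluated their constants for the 400-node network of Ref. [4]. They control the law of $\tau$ but not its exact expectation, which a single stable periodic orbit can make infinite. The limit $\mu\to\mu^*$ at fixed $\delta$ remains open, as do two-dimensional targets such as the Hénon map at its standard parameters.

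---

# Supplemental Material

We follow short curves that carry smooth densities, as in the method of standard pairs [18]. Each passage near the critical point is treated as a single step, in the spirit of the bound periods of Ref. [19].

## I. The target map and the choice of scales

Put $u(x)=\int_0^x\rho$, and let $T$ be the map $f$ in the coordinate $u$.

**Lemma 1.** *The density $\rho$ exists, is smooth on $(-1,1)$, and satisfies $\rho\asymp(1-x^2)^{-1/2}$. The slope $|T'|=1+\rho(-x)/\rho(x)$ is Lipschitz in $u$ and lies in $[E_0,E_1]$, with $E_0>1$. There is $\lambda_1<1$ such that $T^j$ carries a probability density $p(u)$ to a density $1+O(\lambda_1^j\operatorname{Var}p)$, uniformly almost everywhere. Here $\operatorname{Var}p$ is the total variation of $p$ extended by zero.*

*Proof.* Write $1-f(x)^2=x^2(1-x^2)Q(x)$, with $Q$ even, analytic and positive. With $x=-\cos\chi$, the equations

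$$\cos F(\chi)=-f(x),\qquad \sin F(\chi)=\sin\chi\cos\chi\sqrt{Q(x)}$$

define an odd analytic circle map of degree two. Its derivative is $F'=-f'(x)/(x\sqrt{Q(x)})>0$.

We use three standard results.

1. Under negative Schwarzian derivative, every nonrepelling periodic orbit attracts a critical point or an endpoint (Singer; see [20]).
2. A $C^2$ circle covering of degree two without critical points, all of whose periodic orbits are hyperbolic repelling, has an expanding iterate (Mañé; see [20]).
3. A smooth expanding circle map has a unique invariant probability density, which is smooth and positive. Densities of bounded variation converge to it exponentially in the bounded-variation norm [21].

The critical point and both endpoints land on the repelling point $-1$, so all periodic orbits of $f$ repel. The same holds for $F$, since $F'(0)=\sqrt\Lambda$ and the change of variable is regular along the other periodic orbits. Thus the third result applies to $F$. Its density is even by uniqueness, and projects to $\rho$. In particular, $u$ is a smooth function of $\chi\in[0,\pi]$ with positive derivative. Finally, invariance reads $\rho(f(x))|f'(x)|=\rho(x)+\rho(-x)$, which gives the slope. ∎

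Let $\Lambda_1>\Lambda$ bound $|f'|$ on a neighborhood of $[-1-b,1+b]$. Put

$$k=\Big\lfloor\frac{\ln(1/\xi)}{8\ln\Lambda_1}\Big\rfloor,\qquad\text{so that}\quad\Lambda_1^{2k}\le\xi^{-1/4}.$$

Choose $\theta\in(0,1/36]$ such that $\lambda^{k/4}$, $\lambda_1^{k/2}$ and $\Lambda^{-k/2}$ are all $O(\xi^{9\theta})$. Define

$$\ell=\xi^{3\theta},\qquad \zeta=\xi^{1/2+\theta}.$$

As $\xi\to0$, these scales satisfy

$$\xi^{3/4}\ll\zeta\ll\sqrt\xi\ll\ell\ll\zeta^2/\xi\ll1.$$

We will choose a large constant $B$, then a small constant $\eta$, and then take $\xi$ small. In Secs. II and III, the constants $c$, $C$ and those in $O(\cdot)$ are independent of $B$ and $\eta$. Constants $C'$ and terms $o(\cdot)$ may depend on them.

## II. Passage near the critical point

For any $y\in Y$, evaluate the right side of Eq. (3) with $\hat y_0=y$, and call the result $\tilde H(y)$. Put

$$V(y)=q\epsilon+\delta\tilde H(y),\qquad w(y)=\sqrt{V(y)_+/a}.$$

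Both $|V|$ and its Lipschitz constant are $O(\xi)$. Therefore

$$w\le C\sqrt\xi,\qquad |w(y)-w(\tilde y)|\le C\sqrt{\xi\|y-\tilde y\|}.\tag{S1}$$

In this notation, $\kappa=2\rho(0)\int w(y(\omega))\,d\nu$.

Let $\varphi$ be the analytic linearizing coordinate at $-1$, with $\varphi\circ f=\Lambda\varphi$, $\varphi(-1)=0$ and $\varphi'(-1)=1$. We take $b$ so small that $\varphi$ is a coordinate on a neighborhood of $f([-1-b,-1+b])$. For an orbit starting at $(x,y)$ with $|x|\le2\eta$, set $z_1=\varphi(-x_1)$ and $z_j=\varphi(x_j)$ for $j\ge2$.

**Lemma 2.** *If $\big||x_i|-1\big|\le b$ for $1\le i<j$, then*

$$z_j=\Lambda^{j-1}\Big[ax^2-V(y)+O\big(x^4+\xi|x|+j\xi(x^2+\xi)\big)\Big]+O(\xi).$$

*Proof.* Since $f$ is even, Eq. (2) becomes

$$z_1=\varphi(-f(x))+\xi G_0(x,y),\qquad z_{i+1}=\Lambda z_i+\xi G_i(z_i,y_i),\tag{S2}$$

where the $G_i$ are uniformly bounded in $C^2$. Taylor expansion gives $\varphi(-f(x))=ax^2+O(x^4)$ and

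$$\begin{aligned}\xi G_0&=-\epsilon\,\partial_\mu f(0)-\delta g(0,y)+O(\xi|x|+\xi^2),\\ \xi G_i&=\epsilon\,\partial_\mu f(c_i)+\delta g(c_i,y_i)+O(\xi|z_i|+\xi^2).\end{aligned}$$

Equation (S2) implies $|z_i|\le C\Lambda^i(x^2+\xi)$. Contraction of the memory then gives

$$\|y_i-\hat y_i\|\le C\big(|x|+\Lambda^i(x^2+\xi)\big).$$

Substitute these estimates into

$$\Lambda^{1-j}z_j=z_1+\sum_{i=1}^{j-1}\Lambda^{-i}\xi G_i.$$

This yields the stated bracket with the series for $V$ truncated. The omitted tail is $O(\xi\Lambda^{-j})$, which accounts for the last term. ∎

## III. Evolution of short curves

Let $I_\eta=[-1+a\eta^2/2,\;1-a\eta^2/2]$. For small $\eta$ and $\xi\ll\eta^2$, a step from $x\in I_\eta$ with $|x|\ge\eta$ lands in $I_\eta$. This follows from $f(\eta)=1-a\eta^2+O(\eta^4)$ and $\Lambda>1$.

A *segment* is a curve $u\mapsto(x(u),y(u))$ with a probability density $p(u)$. We require that its $u$-length lie in $[\ell,2\ell]$, that its $x$-range lie in $I_\eta$, and that

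$$\|dy/du\|\le B,\qquad \|d^2y/du^2\|\le1/\ell,\qquad |d\ln p/du|\le1/\ell.\tag{S3}$$

In particular, $p\le e^2/\ell$ and $\operatorname{Var}p\le C/\ell$. Any longer curve over $I_\eta$ satisfying (S3) can be cut into segments, each carrying its conditional density.

**Lemma 3.** *For suitable $B$, $\eta$ and $n_*=O(\ln1/\xi)$, the following hold.*

*(i) If a segment avoids $|x|<\eta$, its image is a union of segments.*

*(ii) From any other segment one can remove a set that contains $\{|x|\le w(y)\}$ and is contained in $\{|x|\le w(y)+3\zeta\}$, with these properties:*

- *Points with $|x|\le w(y)-2\zeta$ exit within $n_*$ steps.*
- *The retained points split into pieces. Each piece is mapped onto a union of segments after some number $n\le n_*$ of steps, and stays within $b$ of $\pm1$ in between.*
- *On such a piece, $x^2\le C(\Lambda^{-n}+\xi)$.*

*Proof.* Let $U$ be the $u$-coordinate of an image curve, with memory $\tilde y$ and density $\tilde p$. If primes denote derivatives in the original curve parameter, then

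$$\frac{d\tilde y}{dU}=\frac{\tilde y'}{U'},\qquad \frac{d^2\tilde y}{dU^2}=\frac{\tilde y''}{U'^2}-\frac{\tilde y'U''}{U'^3},\qquad \frac{d\ln\tilde p}{dU}=\frac{(\ln p)'}{U'}-\frac{U''}{U'^2}.\tag{S4}$$

(i) Here $U$ differs from $T(u)$ by a function of $(u,y)$ with $C^2$ norm at most $C'\xi$. Thus $|U'|\ge(1+E_0)/2$ and $|U''|\le C'$. Also

$$\|\tilde y'\|\le\lambda B+C,\qquad \|\tilde y''\|\le\lambda/\ell+C'.$$

For large $B$ and small $\xi$, Eq. (S4) gives (S3). The image is longer than the original segment.

(ii) The segment lies in $|x|\le2\eta$. We parametrize it by $x$.

*Removal.* Let $V_0$ and $w_0$ be the values of $V$ and $w$ at the point of the segment closest to $x=0$. Then $|V(y(x))-V_0|\le C'\xi|x|$. In particular, $w(y(x))=w_0+o(\zeta)$ when $x=O(\sqrt\xi)$.

Remove $\{|x|<w_0+\zeta\}$, and also any remaining component shorter than $\zeta$. Such a component must adjoin the removed zone, so the stated inclusions hold.

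Put $\Delta(x)=ax^2-V_0$. If $\big||x|-w_0\big|\ge\zeta$, then $|\Delta|\ge a\zeta\max(|x|,\zeta)$. Moreover, $\Delta\ge ax^2/2$ when $x^2\ge C\xi$. At such points, and for $j=O(\ln1/\xi)$, Lemma 2 therefore reads

$$z_j=\Lambda^{j-1}\Delta\,\big(1+O(\eta^2)+o(1)\big)+O(\xi).\tag{S5}$$

If $|x|\le w_0-\zeta$, then $\Delta\le-a\zeta^2$, and (S5) forces an exit within $O(\ln1/\xi)$ steps. This covers all points with $|x|\le w(y)-2\zeta$.

*Pieces.* On the retained set, $\Delta\ge a\zeta^2$ and $|x|\ge\zeta$. Hence

$$|(\ln\Delta)'|=\frac{2a|x|}{\Delta}\ge\frac{c|x|}{x^2+\xi}\ge\frac c\eta.\tag{S6}$$

If nothing was removed, $\ln\Delta$ varies by at least $c\ell/\eta$ along the segment. Otherwise, each retained component contains an interval of length $\zeta$ inside $|x|\le C\sqrt\xi$. On that interval $\ln\Delta$ varies by at least $c\zeta^2/\xi\gg\ell$.

For any fixed $C_1$ and small enough $\eta$, we can therefore cut each component into pieces on which $\ln\Delta$ varies by between $C_1\ell$ and $2C_1\ell$.

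Fix $z_*>0$ so that $|z|\le4\Lambda z_*$ corresponds to points within $b$ of $-1$. For each piece, let $n$ be the least integer with $\Lambda^{n-1}\min\Delta\ge z_*$. Induction using (S5) shows that $|z_j|\le4\Lambda z_*$ for $j\le n$, and that $z_n\ge z_*/2$. So the image lies in $I_\eta$.

Since $\Delta\asymp\Lambda^{-n}$, the claimed bounds on $n$ and $x^2$ follow. For $X=|x|\Lambda^n$, we also obtain

$$X\asymp\frac{|x|}\Delta\ge\frac c\eta,\qquad \frac{\Lambda^n}{X^2}\asymp\frac{\Delta}{x^2}\le\frac{C\xi}{\zeta^2}=o(1/\ell).\tag{S7}$$

*First derivatives.* Initially, $z_1'=2ax(1+O(\eta^2))+O(B\xi)$ and $\|y_1'\|\le CB$. From (S2),

$$|z_{j+1}'-\Lambda z_j'|\le C\xi(|z_j'|+\|y_j'\|),\qquad \|y_{j+1}'\|\le\lambda\|y_j'\|+C|z_j'|.$$

Induction gives, for $j\le n$,

$$|z_j'|\asymp|x|\Lambda^j,\qquad \|y_j'\|\le C(B+|x|\Lambda^j).$$

Indeed, under these bounds the accumulated relative error in $\Lambda^{1-j}z_j'$ is $O(B\xi/|x|+j\xi)=o(1)$.

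*Second derivatives.* Initially, $|z_1''|\le C'$ and $\|y_1''\|\le C/\ell$. Products of first derivatives are bounded by $Q_j=C'(1+x^2\Lambda^{2j})$. Thus

$$\begin{aligned}|z_{j+1}''|&\le\Lambda|z_j''|+C\xi\big(|z_j''|+\|y_j''\|+Q_j\big),\\ \|y_{j+1}''\|&\le\lambda\|y_j''\|+C\big(|z_j''|+Q_j\big).\end{aligned}$$

The quantity $R_j=|z_j''|+\sqrt\xi\|y_j''\|$ satisfies $R_1\le C'$ and

$$R_{j+1}\le(\Lambda+C\sqrt\xi)R_j+CQ_j.$$

Since $n\sqrt\xi=o(1)$, it follows that $|z_j''|\le C'(\Lambda^j+x^2\Lambda^{2j})$. The recursion for the memory then gives

$$\|y_n''\|\le C/\ell+C'(\Lambda^n+X^2).$$

*The image.* The coordinate $U$ is a fixed smooth function of $z_n\in[z_*/2,4\Lambda z_*]$, with nonzero derivative. Hence $|U'|\asymp X$ and, by (S7), $|U''|/X^2=o(1/\ell)$. The three quantities in (S4) are bounded respectively by

$$C(1+B\eta),\qquad C\eta^2/\ell+o(1/\ell),\qquad C\eta/\ell+o(1/\ell).$$

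The image has length at least $c\int|x|\Delta^{-1}dx\ge cC_1\ell$. Choose $C_1$ so that this exceeds $\ell$. Then choose $B$ large and $\eta$ small, so that (S3) holds. ∎

## IV. Proof of Theorem 1

The constants $B$ and $\eta$ are now fixed, and chosen so that the initial law is a mixture of segments.

Apply Lemma 3 repeatedly. Each orbit acquires a sequence of *regular times*, at which it lies on a segment. The sequence ends at the time $N\le\infty$ when the orbit is removed. Given the segments visited so far, the current point has the density of its segment. Removal is only bookkeeping and does not alter the orbit.

No exit occurs up to time $N$, and every $n\le N$ with $|x_n|\le1/2$ is regular. With $S_n=\mathbb P(N\ge n)$, the bound $p\le e^2/\ell$ gives, for $h\le1/2$,

$$\mathbb P(N\ge n,\ |x_n|\le h)\le \frac{Ch}{\ell}S_n,\qquad \mathbb P(N=n)\le \frac{C\sqrt\xi}{\ell}S_n.\tag{S8}$$

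These bounds also hold conditionally on an earlier segment.

We now sharpen the second bound. Put $L=2k+n_*$ and let $n\ge L$. On the event $N\ge n-2k$, let $n_0$ be the first regular time at or after $n-2k$.

*Case 1: $n_0>n-k$.* A passage longer than $k$ began at some time $i\in[n-L,n-2k)$. Lemma 3 gives $|x_i|\le C\Lambda^{-k/2}\le C\xi^{9\theta}$. By (S8), this case has probability at most $Cn_*\xi^{9\theta}S_{n-L}/\ell$.

Condition on the segment at time $n_0$ and use (S8) again. The contribution to $\mathbb P(N=n)$ is at most

$$Cn_*\,\xi^{1/2+9\theta}\ell^{-2}S_{n-L}\le C\zeta S_{n-L}.$$

The same bound holds for $\kappa$ times the probability of this case.

*Case 2: $n_0\le n-k$.* Condition on the segment at time $n_0$. Let $\bar x_i=f^{i-n_0}(x_{n_0})$ be the true orbit from the same point. For $n_0\le i\le n$,

$$|x_i-\bar x_i|\le C\xi\Lambda_1^{2k}\le C\xi^{3/4}=o(\zeta).\tag{S9}$$

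An orbit removed during $[n_0,n)$ had $|x|\le C\sqrt\xi$ at that moment. At time $n$ it is therefore within $C\xi^{1/4}$ of $\pm1$. Consequently, every orbit from this segment with $|x_n|\le1/2$ has $N\ge n$, and $n$ is a regular time for it.

Let $j=\lfloor k/2\rfloor$, and let $\sigma$ be the word of signs of $\bar x_{n-1},\dots,\bar x_{n-j}$. Suppose that $\bar x_n=O(\sqrt\xi)$, and let $\omega$ be any past that begins with these signs. The inverse branches of $T$ contract and $dx/du$ is bounded, so $|\bar x_{n-i}-\omega_i|\le C\sqrt\xi$ for $i\le j$. Contraction of the memory gives

$$\|y_n-y(\omega)\|\le C(\lambda^j+\sqrt\xi).\tag{S10}$$

Let $w_\sigma$ be the $\nu$-average of $w(y(\omega))$ over these pasts. By (S1) and (S10), $w(y_n)=w_\sigma+o(\zeta)$. Lemma 3 and (S9) now yield

$$\{|\bar x_n|\le w_\sigma-3\zeta\}\subset\{N=n,\ \tau\le n+n_*\}\subset\{N=n\}\subset\{|\bar x_n|\le w_\sigma+4\zeta\}.$$

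The outer events involve only the true map. By Lemma 1, $\bar x_{n-j}$ has density

$$\rho\,\big(1+O(\lambda_1^{k/2}/\ell)\big)=\rho\,\big(1+O(\xi^{6\theta})\big).$$

Under $\rho$, the joint density of the word $\sigma$ and the endpoint $x$ is $\rho(x)\prod|T'|^{-1}$, with the product taken along the corresponding $j$ preimages of $x$. Since $|T'|$ is Lipschitz and the inverse branches contract, this equals $\rho(0)\nu(\sigma)(1+O(|x|))$. Both outer events therefore have conditional probability

$$2\rho(0)\sum_\sigma\nu(\sigma)w_\sigma+O(\zeta)=\kappa+O(\zeta).$$

*Proof of (a).* By (S8), $S_{n-L}=(1+O(L\sqrt\xi/\ell))S_n$ and $S_L=1-O(\xi^\theta)$. Also $\kappa L\sqrt\xi/\ell=o(\zeta)$. Combining the two cases gives, for $n\ge L$,

$$S_{n+1}=(1-\kappa+O(\zeta))S_n,\qquad \mathbb P(N=n,\ \tau>n+n_*)\le C\zeta S_n.\tag{S11}$$

Put $t_*=\min\{t,1/\kappa\}$. Iterating the first relation, and using $S_n\le1$ and $\sum_{i<t}(1-\kappa)^i\le t_*$, gives

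$$S_t=e^{-\kappa t}+O(\xi^\theta+\zeta t_*).$$

The second relation gives

$$S_t\le\mathbb P(\tau>t)\le S_{(t-n_*)_+}+\mathbb P(N<L)+C\zeta\sum_{n=L}^tS_n.$$

If $t\le1/\kappa$, the last sum is at most $t_*$. If $\kappa$ exceeds a large multiple of $\zeta$, (S11) bounds it by $2/\kappa$. In the remaining case $\zeta t_*$ is bounded below, and Eq. (5) holds trivially for large $C$. Since $\kappa n_*=o(\xi^\theta)$, this proves (a).

*Proof of (b).* The hypothesis says $q\epsilon+\delta M\le-q\xi^{1+\theta}$. Suppose that $x_n\in I_\eta$ at some time $k\le n<\tau$. It suffices to show that the orbit returns to $I_\eta$ before it exits. If $|x_n|\ge\eta$, this happens in one step.

Otherwise we claim that

$$ax_n^2-V(y_n)\ge c\,(x_n^2+\xi^{1+\theta}).\tag{S12}$$

This is clear if $x_n^2\ge C\xi$. If $x_n^2<C\xi$, compare the last $k$ steps with the true orbit of $x_{n-k}$, as in (S9). That orbit ends near zero, so it lies in $[-1,1]$, because $f$ sends points just outside this interval below $-1$. Hence (S10) holds for some $\omega$. It follows that

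$$V(y_n)\le q\epsilon+\delta M+O(\xi^{1+9\theta})\le-\tfrac12q\xi^{1+\theta},$$

which proves (S12).

By (S12), Lemma 2 again reduces to (S5), now with $\Delta=ax_n^2-V(y_n)>0$. The orbit therefore reaches $z\in[z_*/2,4\Lambda z_*]$ without exiting, and this range lies in $I_\eta$. ∎

## V. Proof of Theorem 2

Let $D(s)=\nu\{M-H\le s\}$. From Eq. (7),

$$\sqrt{s/2}\,D(s/2)\le Z(s)\le\sqrt s\,D(s).\tag{S13}$$

**(a)** Pasts that agree in their first $i$ signs have values of $H$ differing by at most $C\lambda^i$. Hence $H$ is continuous on the compact space of sign sequences and attains its maximum.

The pasts that agree with a maximizer in their first $i$ signs have measure at least $E_1^{-i}$. Thus $D(s)\ge c\,s^{\ln E_1/\ln(1/\lambda)}$, and (S13) gives the bound on $Z$.

In the window (8), we have $\xi\asymp\delta$ and $\kappa\ge c\,\delta^{1/2+\theta/2}$. Theorem 1(a) gives the stated error.

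**(b)** We have $H=H_0+v\cdot\Psi$, where $H_0$ comes from $g_0$ and

$$\Psi(\omega)=\hat y_1-\sum_{j\ge1}\Lambda^{-j}\hat y_{j+1}.$$

We first show that the law of $\Psi$ gives little mass to small balls. For two pasts, contraction implies

$$\|\Psi(\omega)-\Psi(\omega')\|\ge\Big(1-\frac{\lambda}{\Lambda-\lambda}\Big)\|\hat y_1(\omega)-\hat y_1(\omega')\|.$$

The prefactor is positive because $2\lambda<\Lambda$. Since $A$ is invertible and the arguments of $\tanh$ are bounded, there is $\lambda_-\in(0,1)$ with

$$\|\Phi(x,y)-\Phi(x,\tilde y)\|\ge\lambda_-\|y-\tilde y\|.$$

Choose $x_*<1$ with $x_*\|A^{-1}W_{in}\|_\infty>1$. The arguments of $\tanh$ at $(x,y)$ and $(-x,\tilde y)$ differ by

$$A\big(y-\tilde y+2xA^{-1}W_{in}\big).$$

For $|x|\ge x_*$, this is bounded away from zero, since $\|y-\tilde y\|_\infty\le2$. So if $\omega$ and $\omega'$ first differ at index $i$, and $|\omega_i|\ge x_*$, then

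$$\|\Psi(\omega)-\Psi(\omega')\|\ge c\lambda_-^i.\tag{S14}$$

Iterates of the negative inverse branch converge uniformly to $-1$. Hence there is $i_0$ such that $i_0$ consecutive minus signs, appended to any word, produce a point below $-x_*$.

Let $\mathcal B$ be the set of pasts for which $\Psi$ lies in a given ball of radius $h$. Take any word of length $i-i_0$, where $c\lambda_-^i>2h$. Extend it by $i_0-1$ minus signs and then by either sign. By (S14), at least one of the two resulting sets of pasts misses $\mathcal B$. Each has conditional measure at least $E_1^{-i_0}$.

Apply this for $i=i_0,2i_0,\dots$. Each step reduces the possible measure of $\mathcal B$ by a factor $1-E_1^{-i_0}$, and the number of steps is proportional to $\ln(1/h)$. Thus $\nu(\mathcal B)\le Ch^{d_0}$ for some $d_0>0$. For $0<d<\min(d_0,1)$, it follows that

$$\iint\|\Psi(\omega)-\Psi(\omega')\|^{-d}\,d\nu\,d\nu<\infty.$$

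We finish with Kaufman's energy argument for projections [22]. Let $v$ be a standard Gaussian vector. Then $H(\omega)-H(\omega')$ is Gaussian with standard deviation $\|\Psi(\omega)-\Psi(\omega')\|$. Since $d<1$, whatever its mean,

$$\mathbb E_v|H(\omega)-H(\omega')|^{-d}\le C_d\|\Psi(\omega)-\Psi(\omega')\|^{-d}.$$

Therefore $\mathcal E(v)=\iint|H(\omega)-H(\omega')|^{-d}d\nu\,d\nu$ is finite for almost every $v$.

Any two pasts counted by $D(s)$ have values of $H$ within $s$ of each other. Hence $D(s)^2\le\mathcal E(v)s^d$, and (S13) proves (b).

**(c)** Here

$$H=\text{const}-\hat y_1+\sum_{j\ge1}\Lambda^{-j}\hat y_{j+1}.$$

Its derivative with respect to $\hat y_1$ lies between $-1$ and $-1+\lambda/(\Lambda-\lambda)<0$. Thus

$$M-H(\omega)\asymp y(\omega)-\min_{\omega'}y(\omega').$$

Let $\omega^*$ be the past with all signs negative. Each $\omega_i^*$ is the leftmost $i$th preimage of zero, and $1+\omega_i^*\asymp\Lambda^{-i}$. Since $\Phi$ increases in both arguments, $\omega^*$ minimizes $y(\omega)$.

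Suppose that the first plus sign of $\omega$ is at index $i$. Just after receiving the inputs $\omega_i$ and $\omega_i^*$, the two memory states differ by an amount between $c$ and $2$. This follows from monotonicity and $\omega_i-\omega_i^*\ge2|\omega_1^*|$.

Both states then receive the same inputs $\omega^*_{i-1},\dots,\omega^*_1$. At the input $\omega_j^*$, the arguments of $\tanh$ are $O(\Lambda^{-j}+\lambda^{i-j})$, because $|\tanh z|\le|z|$. The difference between the states is therefore multiplied by

$$\lambda\exp\big[O(\Lambda^{-j}+\lambda^{i-j})\big].$$

The errors have a bounded sum, so $M-H(\omega)\asymp\lambda^i$.

Finally, the probability that the first $i$ signs are all negative is

$$\prod_{j=1}^i\frac1{|T'(u(\omega_j^*))|}=\frac{\rho(\omega_i^*)}{\rho(0)\,|(f^i)'(\omega_i^*)|}\asymp\frac{\Lambda^{i/2}}{\Lambda^i}=\Lambda^{-i/2}.$$

Hence $D(s)\asymp s^{\ln\Lambda/(2\ln(1/\lambda))}$, and (S13) gives Eq. (9). ∎
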